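\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\begin{document}

\title{Cutoff-independent constraints on the decays of $f_0(1710)$ as a $K^*\bar K^*$ molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K^*\bar K^*$ interpretation of $f_0(1710)$ has been supported by meson-exchange calculations of its decays to $\pi\pi$, $K\bar K$ and $\eta\eta$ with particular cutoffs. We add the $\eta\eta'$ channel and derive bounds on the ratios of these widths from the non-relativistic triangle loop. They hold for every positive decreasing wave function and every product of monopole and Gaussian form factors. Kaon exchange gives $\Gamma_{\eta\eta'}/\Gamma_{\pi\pi}$ at least three times the BESIII upper limit, and at least seven times when recoil is kept. The coupled-channel approach gives a similar excess for any interaction among the vector mesons, unless rescattering cancels it. For a general flavor-symmetric decay mechanism we derive a sum rule that accommodates all three ratios measured in radiative $J/\psi$ decays with one parameter. It implies that $a_0(1710)$ decays more often to $\pi\eta'$ than to $\pi\eta$.
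\end{abstract}

\section{Introduction}

Decay patterns are among the main tests of hadron molecules~\cite{Guo}. The $f_0(1710)$, which lies just below the $K^*\bar K^*$ threshold, is a long-standing candidate~\cite{Tornqvist,Dooley}, and unitarized vector--vector amplitudes have a pole near its mass~\cite{Geng,Du}. Wang and Zou~\cite{WZ1} coupled this pole to the pseudoscalar channels. They obtained $\Gamma_{\pi\pi}/\Gamma_{K\bar K}=0.289\pm0.092$ and $\Gamma_{\eta\eta}/\Gamma_{K\bar K}=0.294\pm0.048$, while a triangle loop for a pure molecule gave $0.394\pm0.134$ and $0.239\pm0.057$. They later treated the partner $a_0(1710)$, with vector exchange included~\cite{WZ2}. Shen, Geng and Xie~\cite{Shen} evaluated the triangle loops of all five vector channels and found $0.10\pm0.02$ and $0.56\pm0.04$. A recent review is Ref.~\cite{Review}.

These predictions differ by much more than their errors, and each uses one form of regulator. They also identify $\eta$ with the octet state and omit $\eta'$. The $\eta\eta'$ mode is a known probe of glueball content~\cite{Frere}, and BESIII~\cite{BES} has found
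\begin{equation}\label{eq:bes}
\frac{\Gamma(f_0(1710)\to\eta\eta')}{\Gamma(f_0(1710)\to\pi\pi)}<2.87\times10^{-3}\qquad(90\%\ \text{C.L.}).
\end{equation}

In this paper we treat all four channels in both approaches of Ref.~\cite{WZ1}, and determine what they imply when no cutoff is chosen. Sect.~\ref{sec:F} derives the bounds and relations among the decay amplitudes. Sect.~\ref{sec:R} compares them with data and closes with a summary.

\section{Formalism}\label{sec:F}

We use the vertex~\cite{Bando}
\begin{equation}\label{eq:lag}
\mathcal L_{VPP}=-ig\langle V^\mu[P,\partial_\mu P]\rangle ,
\end{equation}
where $V$ and $P$ are the usual nonet matrices. With $\eta_n=(u\bar u+d\bar d)/\sqrt2$ and $\eta_s=s\bar s$,
\begin{equation}
\eta=\eta_n\cos\varphi-\eta_s\sin\varphi,\qquad \eta'=\eta_n\sin\varphi+\eta_s\cos\varphi .
\end{equation}
The singlet drops out of the commutator. Hence $\eta$ and $\eta'$ enter only through $\eta_8=\eta\cos\theta+\eta'\sin\theta$, where $\theta=\varphi-\arctan\sqrt2$.

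The flavor factor for $K^{*+}\to K^+P$ is $P_{uu}-P_{ss}$. It equals $1/\sqrt2$, $\sqrt{3/2}\cos\theta$ and $\sqrt{3/2}\sin\theta$ for $\pi^0$, $\eta$ and $\eta'$. Adding the $t$- and $u$-channel diagrams for the isoscalar $K^*\bar K^*$ state gives
\begin{equation}\label{eq:width}
\Gamma_a=\mathcal N\,C_a\,p_a\,I_a^2 .
\end{equation}
Here $\mathcal N$ is common to all channels, $p_a$ is the decay momentum, and $I_a$ is the loop integral. The factors $C_a$ are given in Table~\ref{tab:C}. At $\theta=0$ they agree with the potentials of Ref.~\cite{WZ1}.

\begin{table}[htb]
\centering
\[\begin{array}{ccccc}
\hline
a&\text{Amplitude}/I_a&\text{Multiplicity}&C_a&I_a\\ \hline
\pi\pi&1/2&3/2&1&I[K]\\
K\bar K&3/4&2&3&\frac12\left(I[\pi]+\cos^2\theta\,I[\eta]+\sin^2\theta\,I[\eta']\right)\\
\eta\eta&\frac32\cos^2\theta&1/2&3\cos^4\theta&I[K]\\
\eta\eta'&\frac32\sin\theta\cos\theta&1&\frac32\sin^22\theta&I[K]\\ \hline
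\end{array}\]
\caption{Flavor factors. The first two amplitudes refer to $\pi^0\pi^0$ and $K^+K^-$. The loop $I[P]$ has $P$ exchanged and is taken at the kinematics of channel $a$.}\label{tab:C}
\end{table}

Let $M=\sqrt s$ be the total energy and $m_*$ the $K^*$ mass. The vector mesons have momenta $\pm\mathbf q$. The final mesons have momenta $\pm\mathbf p$ and energies $M/2\pm\Delta$, where $\Delta=(m_3^2-m_4^2)/2M$ vanishes except for $\eta\eta'$. The exchanged momentum is $\mathbf k=\mathbf p-\mathbf q$, and $p,q,k$ denote the lengths of these vectors. For on-shell vector mesons with rest-frame polarizations $\mathbf e_{1,2}$, the two vertices are proportional to
\[
\mathbf e_{1,2}\cdot\left[\mathbf k_\perp+\hat{\mathbf q}\,(Mk_\parallel/2\mp q\Delta)/m_*\right],
\]
with components taken relative to $\mathbf q$. Projecting on spin zero gives the numerator
\begin{equation}\label{eq:N}
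N=k^2+\frac{(\mathbf q\cdot\mathbf k)^2-q^2\Delta^2}{m_*^2}.
\end{equation}

We first consider a molecule with $M<2m_*$. As in Ref.~\cite{WZ1}, its constituents are non-relativistic. After the rotation $q^0=i\nu$ the triangle loop is
\begin{equation}\label{eq:loop}
I=\int d^3q\int\frac{d\nu}{2\pi}\,\frac{\Phi(q)\,N}{B(q)^2+\nu^2}\,\frac{F^2(t)}{m_{ex}^2-t},
\qquad t=(\Delta-i\nu)^2-k^2,
\end{equation}
with $B(q)=\sqrt{m_*^2+q^2}-M/2>0$. No pole is crossed, since $|\Delta|<m_K$. We assume that the integral converges and that:
\begin{enumerate}
\item[(i)] the molecular vertex $\Phi(q)$ is non-negative and non-increasing;
\item[(ii)] $F$ is a product of any number of factors $(\Lambda_i^2-m_{ex}^2)/(\Lambda_i^2-t)$ and $\exp[(t-m_{ex}^2)/\Lambda_i^2]$, with arbitrary $\Lambda_i>m_K$ common to all exchanges.
\end{enumerate}
This includes sharp and smooth cutoffs of any size, and also $F=1$. For Gaussian $F$, Eq.~\eqref{eq:loop} is the definition of the loop. We cover three versions of the non-relativistic reduction, labeled by $n$:
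\begin{itemize}
\item $n=0$: static vertices, $N=p^2$;
\item $n=1$: vertices with recoil, $N=k^2$, which is Eq.~\eqref{eq:N} up to $O(q^2/m_*^2)$;
\item $n=2$: $N=k^2$ and instantaneous exchange, that is, $\nu=0$ in $t$.
\end{itemize}

To expose the positivity of the loop, we write $t=k_0^2-k^2$ and
\begin{equation}
\frac{F^2(t)}{m_{ex}^2-t}=\int_{-\infty}^\infty d\tau\,e^{k_0\tau}D(\tau,k).
\end{equation}
For $F=1$ one has $D=e^{-E|\tau|}/2E$ with $E(k)=\sqrt{m_{ex}^2+k^2}$. Apart from the non-negative normalization of $F^2$, each monopole convolves this in $\tau$ with the same function at mass $\Lambda_i$. Each Gaussian convolves it with a Gaussian in $\tau$ and multiplies it by $e^{-k^2/\Lambda_i^2}$. Therefore $E(k)D(\tau,k)$ is non-negative and non-increasing in $k$. For $n=0,1$ the $\nu$ integration gives
\begin{equation}\label{eq:tau}
I=\int d\tau\,\cosh(\Delta\tau)\int d^3q\;\frac{\Phi(q)e^{-B(q)|\tau|}}{2B(q)}\;N\,D(\tau,k).
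\end{equation}
For $n=2$ it gives
\begin{equation}\label{eq:inst}
I=\int d^3q\;\frac{\Phi(q)}{2B(q)}\;\frac{k^2F^2(\Delta^2-k^2)}{E(k)^2-\Delta^2}.
\end{equation}

In both expressions, setting $\Delta=0$ at fixed $p$ can only lower $I$. For kaon exchange at $\Delta=0$, the quantities $I/p^2$ (for $n=0$) and $I$ (for $n=1,2$) are positive superpositions of integrals
\begin{equation}\label{eq:A}
A(p)=\int d^3q\,\chi(q)\,f_n(k)\,w(k),\qquad f_0=1,\quad f_1=\frac{k^2}{E(k)},\quad f_2=\frac{k^2}{E(k)^2},
\end{equation}
with $\chi$ and $w$ non-negative and non-increasing. We now prove that, for all such $\chi$ and $w$,
\begin{equation}\label{eq:mono}
A(p)/f_n(p)\ \text{ is non-increasing for }\ 0<p^2\le\tfrac{48}{11}m_K^2 .
\end{equation}
This range contains every decay momentum, because $p^2<m_*^2<3.3\,m_K^2$.

The first step removes $\chi$ and $w$. Put $c=pf_n'(p)/f_n(p)\ge0$, so that the claim reads $pA'-cA\le0$. By linearity it suffices to take $\chi=\Theta(Q-q)$. Integrating over the direction of $\mathbf k$ gives
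\begin{equation}
A=\pi\int_0^\infty dk\,kf_n(k)w(k)\,\kappa,\qquad
\kappa=\min\left\{4k,\ \frac{[Q^2-(p-k)^2]_+}{p}\right\},
\end{equation}
where $[x]_+=\max(x,0)$. Let $\sigma=p\,\partial_p\kappa-c\kappa$. It is non-positive for $k<|Q-p|$ and zero for $k>Q+p$. In between,
\begin{equation}
p\,\sigma=k^2-Q^2-p^2-c\,[Q^2-(p-k)^2].
\end{equation}
This is convex in $k$, negative at $k=|Q-p|$ and positive at $k=Q+p$. Hence $\sigma$ changes sign once, from negative to positive, at some $\bar k$. Since $w$ is non-increasing,
\begin{equation}
pA'-cA=\pi\int dk\,kf_nw\,\sigma\le w(\bar k)\,\pi\int dk\,kf_n\,\sigma .
\end{equation}
It is therefore enough to treat $w=1$. In that case $A=4\pi\int_0^Qdq\,q^2S_n(p,q)$, where $S_n$ is the average of $f_n(k)$ over the direction of $\mathbf q$.

The second step shows that $S_n(p,q)/f_n(p)$ is non-increasing in $p$. For $n=0$ it is constant. For the other two cases we set $m_K=1$, $x=p^2$ and $y=q^2$.

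For $n=1$ the average is the difference of $(E^3/3-E)/2pq$ between $k=p+q$ and $k=|p-q|$. Substituting $p\pm q=\sinh(\xi\pm\zeta)$ and $b=\sinh^2\zeta$, we find
\begin{equation}
y=b+\frac{xb}{1+b},\qquad \frac{S_1}{f_1(p)}=H\sqrt{\frac{1+x}{1+x+b}},\qquad H=1+\frac bx+\frac b{3(1+b)} .
\end{equation}
Because $xH\le 4x/3+b<2(1+x+b)$,
\begin{align}
\partial_x\ln\frac{S_1}{f_1}\Big|_b&=-\frac b{x^2H}+\frac b{2(1+x)(1+x+b)}\le0,\\
\partial_b\ln\frac{S_1}{f_1}\Big|_x&\ge\frac1{xH}-\frac1{2(1+x+b)}>0 .
\end{align}
At fixed $y$, the variable $b$ decreases as $x$ grows. Both terms thus lower $S_1/f_1$.

For $n=2$, put $a=1+x+y$ and $\delta=a^2-4xy$. Then $S_2=1-Y$, where
\begin{equation}
Y=\frac12\int_{-1}^1\frac{dz}{a-2pqz},\qquad p\,\partial_pY=-Y+\frac{a-2x}\delta .
\end{equation}
The integrand has a positive fourth derivative, so Simpson's rule overestimates the integral: $Y\le2/(3a)+a/(3\delta)$. With $c=2/(1+x)$ this gives
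\begin{equation}\begin{split}
(1+x)(cS_2-p\,\partial_pS_2)&=2-(3+x)Y+\frac{(1+x)(a-2x)}\delta\\
&\ge\frac{2y}{3a\delta}\left[3\Big(1+y-\frac x2\Big)^2+\frac{x(48-11x)}4\right].
\end{split}\end{equation}
The right side is non-negative for $x\le48/11$, which completes the proof of Eq.~\eqref{eq:mono}. The case $n=0$ also follows from Anderson's theorem on symmetric unimodal functions~\cite{Anderson}.

The decay momenta are ordered as $p_{\eta\eta'}<p_{\eta\eta}<p_{K\bar K}<p_{\pi\pi}$. Define the reduced widths
\begin{equation}
\widehat\Gamma_a=\frac{(m_K^2+p_a^2)^n}{C_a\,p_a^5}\,\Gamma_a .
\end{equation}
Eqs.~\eqref{eq:width} and \eqref{eq:mono}, together with the fact that $\Delta\ne0$ raises $I_{\eta\eta'}$, give our main result:
\begin{equation}\label{eq:main}
\boxed{\ \widehat\Gamma_{\eta\eta'}\ \ge\ \widehat\Gamma_{\eta\eta}\ \ge\ \widehat\Gamma_{\pi\pi}\ }
\end{equation}
For $n=2$ the second inequality is optimal, since it becomes an equality when $F=1$ and $\Phi$ shrinks to $q=0$. In the same limit the two sides of the first differ only by the factor $[1-\Delta^2/(m_K^2+p_{\eta\eta'}^2)]^{-2}\simeq1.18$.

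For $K\bar K$ we also need the dependence on $m_{ex}^2$. The functions $e^{-E|\tau|}/E$, $1/E^2$, $[\Lambda_i^2-m_{ex}^2]_+^2$ and $e^{-2m_{ex}^2/\Lambda_i^2}$ are non-negative, convex and non-increasing in $m_{ex}^2$, and so are their products. Thus $I[P]$ is bounded below by a convex non-increasing function of $m_P^2$, with equality for $P=K$. The mean squared mass exchanged in this channel is
\[
\tfrac12\left(m_\pi^2+m_\eta^2\cos^2\theta+m_{\eta'}^2\sin^2\theta\right),
\]
which is below $m_K^2$ for $|\theta|\le30^\circ$. Jensen's inequality then gives $I_{K\bar K}\ge I[K]$ at $p=p_{K\bar K}$, and Eq.~\eqref{eq:mono} gives
\begin{equation}\label{eq:KK}
\widehat\Gamma_{K\bar K}\ge\widehat\Gamma_{\pi\pi}.
\end{equation}

We turn to the coupled-channel approach, $T=V+VGT$, with on-shell $S$-wave potentials $V$ and diagonal loop functions $G$. With the vertex~\eqref{eq:lag}, the channels $\eta\eta$ and $\eta\eta'$ couple only to $K^*\bar K^*$ (channel 1) by $K$ exchange, and to $K\bar K$ by $K^*$ exchange. For $a=\eta\eta,\eta\eta'$ and any initial vector channel $i$,
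\begin{equation}\label{eq:row}
T_{ai}=V_{a1}\,(\delta_{1i}+G_1T_{1i})+V_{a,K\bar K}\,G_{K\bar K}T_{K\bar K,i}.
\end{equation}
Write $V_{\eta\eta',1}=\sqrt2\tan\theta\,u\,V_{\eta\eta,1}$ and $V_{\eta\eta',K\bar K}=\sqrt2\tan\theta\,v\,V_{\eta\eta,K\bar K}$. If $T^0_{\eta\eta}$ denotes the first term of Eq.~\eqref{eq:row}, then
\begin{equation}\label{eq:cc}
T_{\eta\eta'}=\sqrt2\tan\theta\left[u\,T^0_{\eta\eta}+v\,(T_{\eta\eta}-T^0_{\eta\eta})\right].
\end{equation}
This holds at every $s$, and hence for the residues at the pole. Without pseudoscalar rescattering, the ratio of the two rates at real $s$ is
\begin{equation}\label{eq:R}
\frac{\Gamma_{\eta\eta'}}{\Gamma_{\eta\eta}}=2\tan^2\theta\;\frac{p_{\eta\eta'}}{p_{\eta\eta}}\;u^2 .
\end{equation}
The vector--vector potential, the treatment of its left-hand cuts and the loop cutoff $q_{max}$ have all canceled.

The ratios $u$ and $v$ have closed forms. We keep the full relativistic numerator~\eqref{eq:N}, with $q^2=-\gamma^2=s/4-m_*^2$. Its angular average with a propagator of mass $\mu$ is
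\begin{equation}\begin{split}
J(\mu^2)\equiv\Big\langle\frac N{\mu^2-t}\Big\rangle={}&1-\frac{d+4\gamma^2}{4m_*^2}\\
&+\left[\Delta^2-\mu^2+\frac{(d/2+\gamma^2)^2+\gamma^2\Delta^2}{m_*^2}\right]\frac{\arctan(2p\gamma/d)}{2p\gamma},
\end{split}\end{equation}
for $d=\mu^2-\Delta^2+p^2-\gamma^2>0$. This follows by dividing $N$, as a polynomial in $\mathbf p\cdot\mathbf q$, by $\mu^2-t=d-2\,\mathbf p\cdot\mathbf q$. With one monopole at each vertex, partial fractions give
\begin{equation}\label{eq:U}
u=\frac{U_{\eta\eta'}}{U_{\eta\eta}},\qquad U=J(m_K^2)-J(\Lambda^2)+(\Lambda^2-m_K^2)J'(\Lambda^2).
\end{equation}
Averaging pointlike $K^*$ exchange in the same way gives $v=W_{\eta\eta'}/W_{\eta\eta}$, where
\begin{equation}\label{eq:W}\begin{split}
W=-1+{}&\left[2s+m_*^2-2m_K^2-m_3^2-m_4^2+\frac{(m_3^2-m_K^2)(m_4^2-m_K^2)}{m_*^2}\right]\\
&\times\frac1{4p\,p_{K\bar K}}\ln\frac{m_*^2-\Delta^2+(p+p_{K\bar K})^2}{m_*^2-\Delta^2+(p-p_{K\bar K})^2}.
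\end{split}\end{equation}

Finally, we leave the decay mechanism unspecified and assume instead nonet symmetry and the OZI rule, as is customary for quarkonia~\cite{Amsler}. The transition $V_1V_2\to P_3P_4$ is then a sum of single flavor traces. Charge conjugation and Bose symmetry of the $S$-wave final state leave two structures,
\begin{equation}\label{eq:trace}
\alpha\,\langle\{V_1,V_2\}\{P_3,P_4\}\rangle+\beta\,\langle V_1P_3V_2P_4+V_1P_4V_2P_3\rangle ,
\end{equation}
which describe quark annihilation and quark rearrangement. Summed over the two charge states of isoscalar $K^*\bar K^*$, the anticommutator $\{V_1,V_2\}$ becomes $\mathrm{diag}(1,1,2)$. The second trace becomes $(P_3)_{ss}[(P_4)_{uu}+(P_4)_{dd}]+(3\leftrightarrow4)$. With $X=2\alpha$ and $zX=\sqrt2\beta$, the amplitudes for $\eta_n\eta_n$, $\eta_s\eta_s$ and $\eta_n\eta_s$ are $X$, $2X$ and $zX$. The physical amplitudes are
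\begin{equation}\label{eq:amp}\begin{aligned}
\mathcal A_{\pi^0\pi^0}&=X,&\qquad \mathcal A_{\eta\eta}&=X\,(1+\sin^2\varphi-z\sin2\varphi),\\
\mathcal A_{K^+K^-}&=\tfrac32X,& \mathcal A_{\eta\eta'}&=X\,(z\cos2\varphi-\tfrac12\sin2\varphi).
\end{aligned}\end{equation}
Eliminating $z$ gives the sum rule
\begin{equation}\label{eq:sum}
\cos2\varphi\;\mathcal A_{\eta\eta}+\sin2\varphi\;\mathcal A_{\eta\eta'}=\tfrac12(3\cos2\varphi-1)\,\mathcal A_{\pi^0\pi^0}.
\end{equation}
For an isovector partner with the same spatial wave function, the anticommutator is $\mathrm{diag}(1,-1,0)$. The $\pi\eta_n$ and $\pi\eta_s$ amplitudes are then $X$ and $zX$, so
\begin{equation}\label{eq:a0}
\frac{\Gamma(a_0\to\pi\eta')}{\Gamma(a_0\to\pi\eta)}=\frac{p_{\pi\eta'}}{p_{\pi\eta}}\left|\frac{\sin\varphi+z\cos\varphi}{\cos\varphi-z\sin\varphi}\right|^2 .
\end{equation}
In Eq.~\eqref{eq:trace} the nearby channels $\omega\phi$ and $\rho\phi$ feed only $K\bar K$. Eqs.~\eqref{eq:sum} and \eqref{eq:a0} therefore hold for any admixture of them.

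\section{Numerical results and discussion}\label{sec:R}

All our numbers are direct evaluations of the formulas above. We take $M=1.72$~GeV and $m_\pi,m_K,m_\eta,m_{\eta'},m_*=0.138,\,0.496,\,0.548,\,0.958,\,0.892$~GeV. The momenta for $\pi\pi$, $K\bar K$, $\eta\eta$, $\eta\eta'$ are $0.849$, $0.703$, $0.663$, $0.403$~GeV, and $|\Delta|=0.179$~GeV. We use $\varphi=40^\circ$, or $\theta=-14.7^\circ$. This agrees with $\varphi=39.3^\circ\pm1.0^\circ$ from phenomenology~\cite{FKS} and $\theta=-14.1^\circ\pm2.8^\circ$ from the lattice~\cite{Christ}.

Since Eq.~\eqref{eq:bes} comes from radiative $J/\psi$ decays, we compare with the same reaction. The product branching fractions for $K\bar K$, $\pi\pi$ and $\eta\eta$ are $9.5^{+1.0}_{-0.5}$, $3.8\pm0.5$ and $2.4^{+1.2}_{-0.7}$ in units of $10^{-4}$~\cite{PDG}.

We begin with the pure molecule. Table~\ref{tab:b} lists the bounds that follow from Eqs.~\eqref{eq:main} and \eqref{eq:KK}.

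\begin{table}[htb]
\centering
\[\begin{array}{ccccc}
\hline
&n=0&n=1&n=2&J/\psi\text{ data}\\ \hline
\Gamma_{\eta\eta'}/\Gamma_{\pi\pi}\ \ge&0.0088&0.021&0.049&<0.00287\\
\Gamma_{\eta\eta'}/\Gamma_{\eta\eta}\ \ge&0.012&0.019&0.032&<0.0045\\
\Gamma_{\eta\eta}/\Gamma_{\pi\pi}\ \ge&0.76&1.07&1.52&0.63^{+0.33}_{-0.20}\\
\Gamma_{\pi\pi}/\Gamma_{K\bar K}\ \le&0.86&0.66&0.50&0.40^{+0.06}_{-0.07}\\ \hline
\end{array}\]
\caption{Bounds for all $\Phi$ and $F$ satisfying (i) and (ii). The second experimental limit combines Eq.~\eqref{eq:bes} with central branching fractions.}\label{tab:b}
\end{table}

The first row exceeds the BESIII limit by factors of $3.1$, $7.3$ and $17$. No choice of cutoff removes this excess. Agreement would require $|\theta|$ below $8.2^\circ$, $5.3^\circ$ and $3.4^\circ$, respectively. Even with $M=1.70$~GeV and $\theta=-11.3^\circ$, the weakest bound is $0.0044$. The second row remains valid when $\rho\rho$, $\omega\omega$, $\omega\phi$ and $\phi\phi$ components are added, because pseudoscalar exchange does not connect them to $\eta\eta$ or $\eta\eta'$.

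The bounds also provide a check on numerical work. At $\theta=0$ the weakest bound on $\Gamma_{\eta\eta}/\Gamma_{\pi\pi}$ is $0.87$. The central triangle-loop values of Ref.~\cite{WZ1} give $0.61$, which no loop in our class reproduces.

One may ask whether $K^*$ exchange, included for the isovector state in Ref.~\cite{WZ2}, cancels the excess. Its vertex $(G'/\sqrt2)\,\epsilon^{\mu\nu\alpha\beta}\langle\partial_\mu V_\nu\partial_\alpha V_\beta P\rangle$ has flavor factor $P_{uu}+P_{ss}$. For slow constituents the spin structure changes as
\begin{equation}
4g^2(\mathbf e_1\cdot\mathbf k)(\mathbf e_2\cdot\mathbf k)\ \to\ -\tfrac12G'^2m_*^2\,(\mathbf e_1\times\mathbf k)\cdot(\mathbf e_2\times\mathbf k).
\end{equation}
The minus sign comes from the time derivatives on the two incoming mesons and agrees with Ref.~\cite{WZ2}. The $\pi\pi$ and $\eta\eta'$ amplitudes are thus multiplied by $1-r_{\pi\pi}$ and $1-\lambda r_{\eta\eta'}$, where
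\begin{equation}
r_a=r_0\,\frac{I_a[K^*]}{I_a[K]},\qquad r_0=\frac{G'^2m_*^2}{4g^2},\qquad
\lambda=\frac{\tan2\varphi-2\sqrt2}{\tan2\varphi+2\sqrt2}=0.334 .
\end{equation}
For $\Lambda_i\ge0.73$~GeV, both the propagator and the normalization of $F^2$ are smaller for $K^*$ than for $K$, so $0\le r_a\le r_0$. If $r_0\le2$, the first row of Table~\ref{tab:b} therefore still holds after multiplication by $(1-\lambda r_0)^2$. The couplings of Ref.~\cite{WZ2}, $g=4.55$ and $G'=11.8$~GeV$^{-1}$, give $r_0=1.34$ and
\begin{equation}
\Gamma_{\eta\eta'}/\Gamma_{\pi\pi}\ \ge\ 0.0027,\quad0.0063,\quad0.015\qquad(n=0,1,2).
\end{equation}
The static bound drops just below the limit. The two bounds that keep recoil stay above it.

Next we consider the coupled-channel approach. Table~\ref{tab:cc} gives Eq.~\eqref{eq:R} at $\sqrt s=1.72$~GeV. For the range $\Lambda=0.8$--$1.0$~GeV used in Ref.~\cite{WZ1}, the ratio is more than twenty times the limit $0.0045$.

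\begin{table}[htb]
\centering
\[\begin{array}{ccccc}
\hline
\Lambda\ (\text{GeV})&0.8&0.9&1.0&\infty\\ \hline
U_{\eta\eta}&0.0885&0.1356&0.1825&0.6237\\
U_{\eta\eta'}&0.1274&0.1708&0.2066&0.3992\\
u&1.44&1.26&1.13&0.64\\
\Gamma_{\eta\eta'}/\Gamma_{\eta\eta}&0.17&0.13&0.11&0.034\\ \hline
\end{array}\]
\caption{The coupled-channel ratio without pseudoscalar rescattering, for any $q_{max}$ and any vector--vector potential.}\label{tab:cc}
\end{table}

Eq.~\eqref{eq:cc} shows what $K\bar K$ rescattering would have to do. The limit requires
\begin{equation}
\left|v+(u-v)\,T^0_{\eta\eta}/T_{\eta\eta}\right|<0.23,
\end{equation}
and Eq.~\eqref{eq:W} gives $v=1.05$. For the three finite values of $\Lambda$, rescattering must therefore reverse the sign of the $\eta\eta$ amplitude to within $13^\circ$. It must also reduce the modulus to less than $0.48\,|T^0_{\eta\eta}|$. We have not excluded such a cancellation.

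These results constrain the decay mechanism, and they do not by themselves rule out the molecule. Table~\ref{tab:b} neglects final-state interactions, finite widths and terms of order $q^2/m_*^2$ in the vertices. Eq.~\eqref{eq:bes}, in turn, depends on how the partial wave analysis separates overlapping scalars.

We therefore ask which mechanism the data would select, using Eq.~\eqref{eq:amp} with real $z$ and physical $S$-wave phase space. For a pure $K^*\bar K^*$ state, one ratio contains no parameter:
\begin{equation}
\frac{\Gamma_{\pi\pi}}{\Gamma_{K\bar K}}=\frac{p_{\pi\pi}}{3p_{K\bar K}}=0.40 .
\end{equation}
It agrees with the $J/\psi$ value, although it lies above the average $0.23\pm0.05$ over different reactions~\cite{PDG}. Eq.~\eqref{eq:bes} means $|\mathcal A_{\eta\eta'}/X|<0.095$, or $2.3<z<3.4$. This implies
\begin{equation}
0.07<\Gamma_{\eta\eta}/\Gamma_{K\bar K}<0.39,
\end{equation}
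which contains the $J/\psi$ value. Table~\ref{tab:fit} shows that $z=3.0$ describes all three ratios.

\begin{table}[htb]
\centering
\begin{tabular}{lccc}
\hline
&$\Gamma_{\pi\pi}/\Gamma_{K\bar K}$&$\Gamma_{\eta\eta}/\Gamma_{K\bar K}$&$\Gamma_{\eta\eta'}/\Gamma_{\pi\pi}$\\ \hline
Ref.~\cite{WZ1}, coupled channels&$0.289\pm0.092$&$0.294\pm0.048$&not computed\\
Ref.~\cite{Shen}&$0.10\pm0.02$&$0.56\pm0.04$&not computed\\
Eq.~\eqref{eq:amp}, $z=3.0$&$0.40$&$0.25$ (fixes $z$)&$0.3\times10^{-3}$\\
$J/\psi$ data&$0.40^{+0.06}_{-0.07}$&$0.25^{+0.13}_{-0.08}$&$<2.87\times10^{-3}$\\ \hline
\end{tabular}
\caption{Ratios of the partial widths of $f_0(1710)$.}\label{tab:fit}
\end{table}

The other solution for the $\eta\eta$ rate, $z=-0.14$, gives $\Gamma_{\eta\eta'}/\Gamma_{\pi\pi}=0.08$ and is excluded. Kaon exchange corresponds to $z=-\sqrt2$. The data thus require the opposite relative sign between rearrangement and annihilation.

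The small $\eta\eta'$ rate at $z=3.0$ results from a cancellation. With the $\eta\eta$ rate fixed at its central value, the limit is met for $39.4^\circ<\varphi<41.2^\circ$. We have not estimated the breaking of nonet symmetry in the amplitudes, so an independent test is needed. Eq.~\eqref{eq:a0} supplies one. For $2.3<z<3.4$ and a partner of the same mass,
\begin{equation}
4\ \le\ \frac{\Gamma(a_0(1710)\to\pi\eta')}{\Gamma(a_0(1710)\to\pi\eta)}\ \le\ 9,
\end{equation}
compared with $0.05$ for $z=-\sqrt2$. BaBar observed this state in $\eta_c\to\eta\pi^+\pi^-$ and did not report it in $\eta_c\to\eta'\pi^+\pi^-$~\cite{BaBar}, so existing data may already be able to refute the prediction. A small ratio would point to large flavor breaking or OZI violation, or to important components other than $K^*\bar K^*$, $\omega\phi$ and $\rho\phi$.

In summary, we have derived bounds on the ratios of the four two-pseudoscalar widths of a $K^*\bar K^*$ molecule that hold for any cutoff, and a coupled-channel relation that holds for any vector--vector interaction. In both approaches, pseudoscalar exchange alone produces more $\eta\eta'$ than BESIII allows, so the agreement found earlier in three channels does not extend to the fourth. A flavor-symmetric mechanism dominated by quark rearrangement does describe all four, and it can be tested in $a_0(1710)\to\pi\eta'$.

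\end{document}
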